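\documentclass[a4paper, 12pt]{article}

\usepackage[margin=2cm]{geometry}
\usepackage{amsthm, amssymb, amsmath}
\usepackage{enumerate}

\title{Boxicity of graphs with few crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\boxi}{\operatorname{box}}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\def\R{\mathbb{R}}
\def\F{\mathbb{F}}

\begin{document}
\maketitle

\begin{abstract}
The {\em boxicity} of a graph is the least dimension in which it is the intersection graph of a family of axis-parallel boxes. Planar graphs have boxicity at most $3$. We determine, up to a constant factor, how this bound grows when crossings are allowed. We show that the maximum boxicity of a graph that can be drawn in the plane with at most $k$ crossings on each edge is $\Theta(\sqrt{k}\log k)$. The previous upper bound was linear in $k$. We also show that the maximum boxicity of a graph with crossing number at most $t$ is $\Theta(t^{1/4}\log^{3/4}t)$, by proving that an upper bound of Adiga, Chandran and Mathew is best possible.
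\end{abstract}

\section{Introduction}

Let $G$ be a finite simple graph. An {\em interval model} for $G$ assigns a closed interval of $\R$ to every vertex so that adjacent vertices receive intersecting intervals. The model {\em separates} two vertices if their intervals are disjoint. A family of $m$ models assigns to every vertex a box in $\R^m$, and two of these boxes are disjoint exactly when one of the models separates the corresponding vertices.

\begin{definition}
The {\em boxicity} of $G$, written $\boxi(G)$, is the least size of a family of interval models for $G$ such that every two non-adjacent vertices are separated by some model in the family.
\end{definition}

This parameter was introduced by Roberts in 1969 \cite{Roberts}. It is closely tied to the dimension of partial orders \cite{ABC}, and much of the work on it concerns its relation to the ways in which a graph can be drawn. Thomassen \cite{Thomassen} proved that planar graphs have boxicity at most $3$. For other surfaces, the results of Esperet \cite{Esperet} and of Scott and Wood \cite{ScottWood} show that the maximum boxicity of a graph of Euler genus $\gamma$ is $\Theta(\sqrt{\gamma\log\gamma})$.

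Here we stay in the plane and allow edges to cross. A graph is {\em $k$-planar} if it has a drawing with at most $k$ crossings on each edge. Its {\em crossing number} is the least total number of crossings in a drawing. As usual, no edge may pass through a vertex and no three edges may cross at one point. Let $f(k)$ be the maximum boxicity of a $k$-planar graph, and let $g(t)$ be the maximum boxicity of a graph with crossing number at most $t$. We prove that
\[
f(k)=\Theta\big(\sqrt{k}\,\log k\big)
\qquad\text{and}\qquad
g(t)=\Theta\big(t^{1/4}\log^{3/4}t\big).
\]
Logarithms are natural unless a base is shown, and the constants are chosen for convenience.

To our knowledge, the order of neither function was known. Scott and Wood \cite{ScottWood} bounded boxicity linearly in terms of layered treewidth, which is $O(k)$ for $k$-planar graphs \cite{DEW}, and this gives $f(k)=O(k)$. Adiga, Chandran and Mathew \cite{ACM} proved that $g(t)=O(t^{1/4}\log^{3/4}t)$, so the upper bound on $g$ above is theirs. In the other direction, Esperet \cite{Esperet} showed that the maximum boxicity of a graph with $m$ edges is $\Theta(\sqrt{m\log m})$. Such a graph is $m$-planar and has crossing number at most $m^2$, whence $f(k)=\Omega(\sqrt{k\log k})$ and $g(t)=\Omega(t^{1/4}\log^{1/2}t)$.

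For the upper bound on $f$ we use the Local Lemma to spread every neighbourhood evenly over many classes, as is done for bounded degree in \cite{FurediKahn, ABCMR, ScottWood}. A $k$-planar graph can have arbitrarily large degrees, so most of the work goes into showing that the relevant set system has bounded degree once six vertices are removed from each set. We control the removed vertices with a Reed--Solomon code, as in the superimposed codes of Kautz and Singleton \cite{KautzSingleton}. Both lower bounds come from a single random graph, whose vertices lie along a line and whose edge probabilities decay polynomially with distance. The decay is fast enough to keep the crossings few, and slow enough that distant parts of the graph cannot share coordinates. Its analysis adapts the counting argument of Erd\H{o}s, Kierstead and Trotter \cite{EKT} for random ordered sets.

\section{Upper bound}

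Since $f$ is non-decreasing, we may assume that $k$ is large. Throughout this section $G=(V,E)$ is a graph with a fixed drawing in which every edge has at most $k$ crossings. We put
\[
d=\ceil{6\sqrt{k}},\qquad D=16d,\qquad L=\ceil{\log_2(288k)}.
\]
By the bound of Pach and T\'oth \cite{PachToth} on the number of edges of a $k$-planar graph, every $X\subseteq V$ spans at most $d|X|$ edges. Apart from this, the drawing is used only in Lemma \ref{lemmaTrees}. Lemmas \ref{lemmaHeights} and \ref{lemmaStructure} extract the structure that we need, and Lemma \ref{lemmaHashing} supplies the partitions from which the models are built.

For $X\subseteq V$, an {\em $X$-tree} is a subtree of $G$ that has at most six edges, has at least one vertex outside $X$, and has two or three vertices in $X$, all of which are leaves. We call its vertices in $X$ its {\em terminals}.

\begin{lemma}
\label{lemmaTrees}
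Let $\mathcal{T}$ be a family of $X$-trees that are pairwise disjoint outside $X$. Suppose that the members with exactly two terminals have distinct pairs of terminals. Then $|\mathcal{T}|\leq 35k|X|$.
\end{lemma}

\begin{proof}
Every edge of an $X$-tree has an end outside $X$, so the trees are edge-disjoint. Each tree crosses at most $6k$ others. Hence there is a subfamily $\mathcal{T}'$ of at least $|\mathcal{T}|/(6k+1)$ trees, no two of which cross. In the drawing of their union, turn each crossing into a new vertex, regarded as a vertex of the tree in which it lies. In each tree the vertices outside $X$, old and new, induce a connected subgraph. Contracting these subgraphs and discarding loops and parallel edges gives a planar bipartite graph between $\mathcal{T}'$ and $X$, in which each tree is adjacent to its terminals.

By Euler's formula, at most $2|X|$ members of $\mathcal{T}'$ have three terminals. Those with two terminals correspond to the edges of a simple planar graph on $X$, so there are at most $3|X|$ of them. Thus $|\mathcal{T}|\leq 5(6k+1)|X|\leq 35k|X|$.
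\end{proof}

Applied to stars with three leaves, the lemma shows that at most $35k|X|$ vertices outside $X$ have three or more neighbours in $X$. Hence at most $36k|X|$ vertices of $G$ do.

\begin{lemma}
\label{lemmaHeights}
There is a function $h:V\to\{0,1,2,\ldots\}$ such that every vertex $v$ has
\begin{enumerate}[(i)]
\item at most $D$ neighbours $w$ with $h(w)\geq h(v)$,
\item at most $2$ neighbours $w$ with $h(w)\geq h(v)+L$, and
\item at most $2^LD$ neighbours $w$ with $h(w)\geq h(v)-L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with $h\equiv 0$. As long as some vertex $v$ violates one of the three conditions, increase $h(v)$ by one. Let $n=|V|$ and, for every integer $j$, let $V_j=\{v:h(v)\geq j\}$. We claim that $|V_j|\leq 2^{-j}n$ for all $j$ at all times. Then no value of $h$ exceeds $\log_2 n$, so the process stops, and the final function is as required.

The claim holds at the start. Suppose that it holds before a step which raises a vertex from $j$ to $j+1$. Only $V_{j+1}$ changes. Each vertex $z$ of the new $V_{j+1}$ violated a condition at a time when $h(z)=j$, and the sets $V_i$ never shrink. So, in terms of the sets just before the step, one of the following holds: $z\in V_j$ has more than $D$ neighbours in $V_j$; or $z$ has at least three neighbours in $V_{j+L}$; or $z\in V_{j-L}$ has more than $2^LD$ neighbours in $V_{j-L}$. The number of such vertices is at most
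\[
\frac{2d|V_j|}{D}+36k|V_{j+L}|+\frac{2d|V_{j-L}|}{2^LD}
\;\leq\; \frac38\cdot 2^{-j}n \;\leq\; 2^{-(j+1)}n. \qedhere
\]
\end{proof}

Fix such a function, and call $h(v)$ the {\em height} of $v$. With $N(v)$ denoting the neighbourhood of $v$, define
\begin{align*}
B(v)&=\{v\}\cup\{w\in N(v): h(v)\leq h(w)<h(v)+L\},\\
F(v)&=\{w\in N(v): h(w)\geq h(v)+L\}.
\end{align*}
Write $F(S)=\bigcup_{v\in S}F(v)$ for a set $S$, and let
\[
Q(v)=B(v)\cup F(B(v)),\qquad R(v)=Q(v)\cup F(F(v)).
\]
Note that $Q(v)$ contains $v$ and all its neighbours of height at least $h(v)$. By Lemma \ref{lemmaHeights},
\[
|B(v)|\leq D+1,\qquad |Q(v)|\leq 3(D+1)\leq 4D,\qquad |R(v)\setminus Q(v)|\leq 4,
\]
and every vertex lies in $B(v)$ for at most $K=2^LD+1$ vertices $v$. A vertex can still lie in arbitrarily many of the sets $Q(v)$, and the next lemma deals with this.

\begin{lemma}
\label{lemmaStructure}
The following hold.
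\begin{enumerate}[(i)]
\item There is a colouring $\phi$ of $V$ with at most $k^5$ colours such that, for every $v$, the colouring is injective on $Q(v)$ and $v$ is the only vertex of $R(v)$ with colour $\phi(v)$. Moreover, vertices of the same colour have heights that are congruent modulo $L$.
\item There are sets $Q'(v)\subseteq Q(v)$ with $|Q(v)\setminus Q'(v)|\leq 2$ such that every vertex lies in $Q'(v)$ for at most $k^5$ vertices $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $X\subseteq V$. Let $Y$ consist of all vertices $v$ with $|Q(v)\cap X|\geq 3$, together with one representative $v$ for each two-element set of the form $Q(v)\cap X$. We first bound $|Y|$.

At most $K|X|$ vertices $v$ have $B(v)\cap X\neq\emptyset$. Each $B(v)$ meets $B(v')$ for at most $K(D+1)$ vertices $v'$, counting $v$ itself. So among the other members of $Y$ we can choose a fraction at least $1/(K(D+1))$ whose sets $B(v)$ are pairwise disjoint. For a chosen $v$, take three vertices of $Q(v)\cap X$, or both if there are only two. Each of them has a neighbour $y\in B(v)$. Join it to $y$, and join $y$ to $v$ if $y\neq v$. This produces an $X$-tree whose vertices outside $X$ lie in $B(v)$. These trees satisfy the hypotheses of Lemma \ref{lemmaTrees}, and therefore
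\[
|Y|\leq M|X|,\qquad\text{where } M=K+35kK(D+1)=O(k^3).
\]

For (i), form a graph on $V$ by joining any two vertices that lie in a common set $Q(v)$, and by joining each $v$ to the vertices of $F(F(v))$. In this graph every set $X$ spans at most $(8D^2M+4)|X|$ edges, so it has a proper colouring with $O(k^4)$ colours. Let $\phi(v)$ record this colour and the residue of $h(v)$ modulo $L$. This uses $O(k^4\log k)$ colours, which is at most $k^5$.

For (ii), observe that every non-empty set $X$ has a vertex that lies in $Q(v)$ for at most $4DM\leq k^5$ of the vertices $v$ with $|Q(v)\cap X|\geq 3$. Starting from $X=V$, repeatedly delete such a vertex from $X$. Obtain $Q'(v)$ from $Q(v)$ by omitting the two vertices that are deleted last, and put $Q'(v)=\emptyset$ if $|Q(v)|\leq 2$. If $w\in Q'(v)$, then $|Q(v)\cap X|\geq 3$ just before $w$ is deleted. Hence this happens for at most $k^5$ vertices $v$.
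\end{proof}

\begin{lemma}[The Lov\'asz Local Lemma, \cite{ErdosLovasz}]
\label{lemmaLocal}
Let $\Delta\geq 1$. Suppose that each of finitely many events has probability at most $1/(4\Delta)$ and is mutually independent of all but at most $\Delta$ of the others. Then with positive probability none of them occurs.
\end{lemma}

Let $p$ be a prime with $400D\leq p\leq 800D$, and let $\ell=\ceil{1000\log k}$. As $k$ is large, we have $240<\ell\leq\sqrt{k}\leq p\leq k$.

\begin{lemma}
\label{lemmaHashing}
There are maps $c_1,\ldots,c_\ell:V\to\F_p$ with the following property. For any two vertices $u$ and $v$ there is an index $i$ such that every $w\in R(u)\cup R(v)$ with $c_i(w)=c_i(u)$ satisfies $\phi(w)=\phi(u)$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the set of the $p^{11}$ polynomials of degree at most $10$ over $\F_p$. Since $p^{10}\geq k^5$, we can assign to the colours $\alpha$ of $\phi$ distinct polynomials $q_\alpha\in\Pi$ with zero constant term. Choose $\rho_w\in\F_p$ uniformly and independently for $w\in V$, and set
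\[
\pi_w=q_{\phi(w)}+\rho_w,\qquad c_i(w)=\pi_w(i)\quad (1\leq i\leq \ell).
\]
Note that $\pi_w=\pi_u$ implies $\phi(w)=\phi(u)$.

For $\pi\in\Pi$ and $w\in V$, let $Z(\pi,w)$ be the number of $i\in\{1,\ldots,\ell\}$ with $\pi_w(i)=\pi(i)$ if $\pi_w\neq\pi$, and let $Z(\pi,w)=0$ if $\pi_w=\pi$. This variable depends only on $\rho_w$, it lies between $0$ and $10$, and its mean is at most $\ell/p$. Since $e^z\leq 1+2z$ on $[0,1]$, the mean of $e^{Z(\pi,w)/10}$ is at most $e^{\ell/(5p)}$. As $|Q'(v)|\leq 4D\leq p/100$, independence and Markov's inequality give, for fixed $\pi$ and $v$,
\[
\Pr\Big[\sum_{w\in Q'(v)}Z(\pi,w)\geq \frac{\ell}{4}\Big]
\leq \exp\Big(\frac{\ell}{500}-\frac{\ell}{40}\Big)\leq e^{-\ell/50}\leq k^{-20}.
\]
Let $\mathcal{E}_v$ be the event that this sum is at least $\ell/4$ for some $\pi\in\Pi$. Then $\Pr[\mathcal{E}_v]\leq p^{11}k^{-20}\leq k^{-9}$. The event $\mathcal{E}_v$ is determined by the $\rho_w$ with $w\in Q'(v)$. By Lemma \ref{lemmaStructure}(ii), it is mutually independent of all but at most $4Dk^5\leq k^6$ of the other events. Lemma \ref{lemmaLocal} lets us fix the values $\rho_w$ so that no $\mathcal{E}_v$ occurs.

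Now $|R(v)\setminus Q'(v)|\leq 6$, so for all $\pi\in\Pi$ and $v\in V$,
\[
\sum_{w\in R(v)}Z(\pi,w)<\frac{\ell}{4}+60<\frac{\ell}{2}.
\]
Given $u$ and $v$, apply this with $\pi=\pi_u$ to both $R(u)$ and $R(v)$. Fewer than $\ell$ indices $i$ admit a vertex $w\in R(u)\cup R(v)$ with $\pi_w\neq\pi_u$ and $c_i(w)=c_i(u)$. Any other index has the required property.
\end{proof}

\begin{theorem}
\label{theoremUpper}
Every $k$-planar graph has boxicity $O(\sqrt{k}\log k)$.
\end{theorem}

\begin{proof}
We use two standard kinds of interval model (see, e.g., \cite{CFS, ACM}). An independent set has a model that separates all its pairs: give its vertices distinct points, and give every other vertex an interval containing all these points. An ordered set $S=(a_1,\ldots,a_r)$ of vertices has the following model. The vertex $a_j$ receives $[0,j]$. A vertex $v\notin S$ receives $[j(v),r+1]$, where $j(v)$ is the least index of a neighbour of $v$ in $S$, or $r+1$ if there is none. This model separates $u\in S$ from $v\notin S$ whenever $u$ precedes all the neighbours of $v$ in $S$.

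Fix a linear order $\prec$ on $V$. For each $i\leq\ell$ and $\alpha\in\F_p$, let
\[
A=\{x\in V: c_i(x)=\alpha\},\qquad A^*=\{x\in A: R(x)\cap A=\{x\}\}.
\]
The set $A^*$ is independent, because $y\in R(x)$ whenever $xy$ is an edge with $h(y)\geq h(x)$. We take five models:
\begin{enumerate}[(1)]
\item the model of the independent set $A^*$;
\item the two models of $A^*$ ordered by $\prec$ and by its reverse;
\item the two models of $A$ ordered by decreasing height, with ties broken by $\prec$ in one and by its reverse in the other.
\end{enumerate}
In total there are $5\ell p=O(\sqrt{k}\log k)$ models.

Let $u$ and $v$ be distinct non-adjacent vertices with $h(u)\geq h(v)$. Take $i$ as in Lemma \ref{lemmaHashing}, and consider the sets $A$ and $A^*$ for this $i$ and for $\alpha=c_i(u)$. All vertices of $(R(u)\cup R(v))\cap A$ have colour $\phi(u)$. By Lemma \ref{lemmaStructure}(i), it follows that
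\[
u\in A^*\qquad\text{and}\qquad |Q(v)\cap A|\leq 1.
\]
There are three cases.

Suppose first that $v\in A$. Then all vertices of $R(v)\cap A$ have colour $\phi(v)$, so $v\in A^*$. The model in (1) separates $u$ and $v$.

Suppose next that $v\notin A$ and that there is a vertex $w\in F(v)\cap A$. If $x$ is a neighbour of $v$ with $h(x)<h(v)$, then $v\in B(x)\cup F(x)$. Hence $w\in R(x)\setminus\{x\}$, and so $x\notin A^*$. All other neighbours of $v$ lie in $Q(v)$. Thus $w$ is the only possible neighbour of $v$ in $A^*$. Since $w\neq u$, one of the models in (2) separates $u$ and $v$.

Suppose finally that $v\notin A$ and $F(v)\cap A=\emptyset$. Every neighbour of $v$ in $A$ with height less than $h(v)$ comes after $u$ in both orders of (3). There is at most one other neighbour $w$ of $v$ in $A$. If it exists, then $w\in B(v)$ and $\phi(w)=\phi(u)$, so
\[
h(u)\equiv h(w)\pmod L\qquad\text{and}\qquad h(u)\geq h(v)>h(w)-L.
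\]
Therefore $h(u)\geq h(w)$, and $u$ precedes $w$ in at least one of the two orders. So one of the models in (3) separates $u$ and $v$.
\end{proof}

\section{Lower bound}

Let $s$ be a large integer, and put
\[
P=\ceil{\log s},\qquad n=Ps,\qquad T=P^5,\qquad N=\floor{n/200}.
\]
Take disjoint sets $A$ and $B$ of size $n$, and divide them into {\em blocks} $A_1,\ldots,A_P$ and $B_1,\ldots,B_P$ of size $s$. Let $\beta(x)$ be the index of the block containing $x$, and let $\delta(x,y)=1+|\beta(x)-\beta(y)|$. In this section $G$ is the random bipartite graph in which each pair $(a,b)\in A\times B$ is an edge, independently, with probability
\[
\frac{1}{2\,\delta(a,b)^{3}}.
\]
An event holds {\em with high probability} if its probability tends to $1$ as $s\to\infty$. We need the following form of the Harris--Kleitman inequality.

\begin{lemma}[see, e.g., Chapter 6 of \cite{AlonSpencer}]
\label{lemmaHarris}
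In a random graph with independent edges, if the events $\mathcal{E}_1,\ldots,\mathcal{E}_r$ are all preserved by adding edges, then $\Pr[\mathcal{E}_1\cap\cdots\cap\mathcal{E}_r]\geq\prod_i\Pr[\mathcal{E}_i]$.
\end{lemma}

A {\em list} is a sequence of distinct vertices, all from $A$ or all from $B$. A list {\em covers} a non-adjacent pair $(a,b)\in A\times B$ if one of the two vertices occurs in the list and the other has no neighbour among the entries before it. A {\em system} consists of $N$ lists from $A$ and $N$ lists from $B$, each of length $T$, with repeated lists allowed.

\begin{lemma}
\label{lemmaLists}
With high probability, every system leaves some non-adjacent pair in $A\times B$ uncovered.
\end{lemma}

\begin{proof}
Fix a system before exposing $G$. Call a vertex {\em popular} if it occurs in more than $T$ lists. Each side has at most $N$ popular vertices. Delete them from all the lists. From now on we work with these shortened lists. If a pair of unpopular vertices is covered by an original list, then it is also covered by the shortened one. Call a vertex {\em leading} if it is the first entry of some list. Each side has at most $N$ leading vertices.

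We give a {\em cost} to every entry $x$ of a list other than the first. Let $j$ be the number of earlier entries in the same block as $x$. If $j\geq 1$, the cost is $2^{1-j}$. If $j=0$, the cost is $\log 2+3\log\delta_x$, where $\delta_x$ is the minimum of $\delta(x,x')$ over the earlier entries $x'$. Let $y$ be a vertex on the other side with $\beta(y)=\beta(x)$. Then
\begin{equation}
\label{equationCost}
\Pr[\,y\text{ has a neighbour among the entries before }x\,]\geq e^{-\text{cost}}.
\end{equation}
Indeed, this probability is at least $1-2^{-j}\geq\exp(-2^{1-j})$ when $j\geq1$, and at least $\frac12\delta_x^{-3}$ when $j=0$.

We claim that the costs in any one list sum to at most $8P$. The entries with $j\geq 1$ contribute at most $2$ for each block. There are at most $P$ entries with $j=0$. For an integer $r\geq 1$, consider those among them with $\delta_x>r$, together with the first entry of the list. Their block indices differ pairwise by at least $r$, so at most $P/r$ entries have $\delta_x>r$. Since $\log\delta_x\leq\sum_{1\leq r<\delta_x}1/r$, the total cost is at most
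\[
2P+P\log 2+3\sum_{r\geq 1}\frac{P}{r^2}<8P.
\]

Call a vertex {\em expensive} if its costs, summed over all lists, exceed $P/4$. By the claim, each side has at most $32N$ expensive vertices. Call a pair $(a,b)\in A\times B$ {\em good} if $\beta(a)=\beta(b)$ and neither vertex is popular, leading or expensive. The number of good pairs is at least $ns-2\cdot 34Ns\geq ns/2$.

For a good pair, let $\mathcal{E}_{ab}$ be the event that $a$ and $b$ are non-adjacent and no list covers them. Besides the absence of the edge $ab$, this asks that $b$ have a neighbour before $a$ in each list containing $a$, and that $a$ have a neighbour before $b$ in each list containing $b$. These further conditions do not involve the pair $ab$, and they are preserved by adding edges. By (\ref{equationCost}) and Lemma \ref{lemmaHarris},
\[
\Pr[\mathcal{E}_{ab}]\geq\frac12\,e^{-P/4}e^{-P/4}\geq\frac{1}{4\sqrt{s}}.
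\]

Many of these events are independent. For an unpopular vertex $x$, let $C(x)$ consist of $x$ and all vertices that share a list with it. Then $|C(x)|\leq T^2$, all members of $C(x)$ are unpopular, and $x'\in C(x)$ if and only if $x\in C(x')$. The event $\mathcal{E}_{ab}$ is determined by the pairs in $C(a)\times C(b)$, and this set meets $C(a')\times C(b')$ for at most $T^8$ good pairs $(a',b')$, counting $(a,b)$ itself. So we can greedily choose at least $ns/(2T^8)$ good pairs for which these sets are disjoint. Their events are mutually independent. Hence the probability that our system covers all non-adjacent pairs in $A\times B$ is at most
\[
\exp\Big(-\frac{n\sqrt{s}}{8T^8}\Big).
\]
There are at most $n^{2NT}\leq\exp(nT\log n)$ systems. Both $T$ and $\log n$ are bounded by a power of $\log s$, so the union bound completes the proof.
\end{proof}

\begin{theorem}
\label{theoremLower}
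For every sufficiently large integer $s$, there is a bipartite graph with boxicity at least $(s\log s)/400$ which has a drawing with at most $7s^2$ crossings on each edge and at most $12s^4\ceil{\log s}$ crossings in total. Consequently,
\[
f(k)=\Omega\big(\sqrt{k}\,\log k\big)\qquad\text{and}\qquad g(t)=\Omega\big(t^{1/4}\log^{3/4}t\big).
\]
\end{theorem}

\begin{proof}
With high probability $G$ has the following two properties.
\begin{enumerate}[(i)]
\item For all $i$ and $j$, at most $s^2/(1+|i-j|)^3$ edges join $A_i$ to $B_j$.
\item Every $T$-subset of $A$ is joined by an edge to every $T$-subset of $B$.
\end{enumerate}
Indeed, each bound in (i) is twice the corresponding mean, and the mean is at least $s^2/(2P^3)$. So by the Chernoff bound, (i) fails with probability at most $P^2\exp(-s^2/(6P^3))$. Property (ii) fails with probability at most $n^{2T}\exp(-T^2/(2P^3))$, which tends to $0$ because $T=P^5$ and $\log n\leq 2P$. Fix a graph $G$ satisfying (i), (ii) and the conclusion of Lemma \ref{lemmaLists}.

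Order the vertices by block index, place them on a circle in this order, and draw the edges as chords, with no three chords crossing at one point. Say that an edge $ab$ {\em spans} an index $i$ if $i$ lies between $\beta(a)$ and $\beta(b)$, inclusive. By (i), the number of edges spanning a given index is at most
\[
\sum_{r\geq 0}2(r+1)\cdot\frac{s^2}{(r+1)^3}<3.3\,s^2.
\]
An edge that crosses $ab$ must span $\beta(a)$ or $\beta(b)$, so each edge has at most $7s^2$ crossings. Every edge spans some index, so there are at most $3.3Ps^2$ edges and at most $12Ps^4$ crossings.

Now suppose that $m\leq N/2$ interval models separate all non-adjacent pairs of $G$. Adding their mirror images, and repeating models if necessary, we get $N$ models such that, for every non-adjacent $(a,b)\in A\times B$, the interval of $a$ lies strictly to the left of the interval of $b$ in one of them. From each model we form two lists, breaking ties arbitrarily. The list $\sigma$ consists of the $T$ vertices of $A$ with the smallest right endpoints, in increasing order. The list $\tau$ consists of the $T$ vertices of $B$ with the largest left endpoints, in decreasing order.

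Let $a$ lie strictly to the left of $b$ in this model. If $a\notin\sigma$ and $b\notin\tau$, then all of $\sigma$ lies strictly to the left of all of $\tau$, contrary to (ii). If $a\in\sigma$, then every entry before $a$ also lies strictly to the left of $b$, so $\sigma$ covers $(a,b)$. Likewise, if $b\in\tau$ then $\tau$ covers $(a,b)$. Our lists therefore form a system that covers every non-adjacent pair in $A\times B$, contrary to the choice of $G$. Hence $2\boxi(G)\geq N+1>n/200$, and $\boxi(G)\geq (s\log s)/400$.

The bound on $f(k)$ follows by taking $s=\lfloor\sqrt{k/7}\rfloor$. For $g(t)$, take $s=\lfloor(t/(12\log t))^{1/4}\rfloor$. For large $t$ we then have $\ceil{\log s}\leq\log t$, so the drawing has at most $t$ crossings, while $s\log s=\Omega(t^{1/4}\log^{3/4}t)$.
\end{proof}

\begin{remark}
The drawings in Theorem \ref{theoremLower} have straight edges and vertices in convex position, so the orders of $f$ and $g$ are unchanged if only such drawings are admitted. The results also carry over to partial orders. If a poset has comparability graph $G$, then its dimension is at most $2\boxi(G)$ unless it is a chain, and at least $\boxi(G)$ when $G$ is bipartite \cite{ABC}. Every bipartite graph is a comparability graph. So the maximum dimension of a poset is $\Theta(\sqrt{k}\log k)$ when its comparability graph is $k$-planar, and $\Theta(t^{1/4}\log^{3/4}t)$ when that graph has crossing number at most $t$.
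\end{remark}

\end{document}
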